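\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hc}{\widehat c}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cor}[1]{\langle #1\rangle}

\begin{document}
\title[Virasoro constraints without mirror symmetry]
{Virasoro constraints for invertible polynomials without mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

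\begin{abstract}
He and Shen proved the Virasoro constraints for invertible polynomials with the
maximal group by appealing to two all-genus mirror theorems. We give a proof
inside the A-model. The required semisimplicity follows from a grading,
associativity, and one formula for concave four-point correlators. The argument
is the same for FJRW theory and PV theory. It computes no broad correlator from
the virtual cycle, and it removes the restriction on chain variables of weight
$1/2$ in FJRW theory.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

A Landau--Ginzburg pair $(W,G)$ determines a cohomological field theory (CohFT),
constructed analytically by Fan, Jarvis and Ruan \cite{FJR} and algebraically by
Polishchuk and Vaintrob \cite{PV}. We refer to the two as FJRW theory and PV
theory. He and Shen \cite{HS} conjectured Virasoro constraints for these
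theories. Their first main theorem \cite[Theorem 0.8]{HS} concerns invertible
polynomials with the maximal group, and it is the subject of this paper. We do
not revisit their results for other groups.

\subsection{Invertible polynomials and the state spaces}
As in \cite{HS}, an \emph{invertible polynomial} is a sum, in disjoint sets of
variables, of \emph{atomic} polynomials
\begin{equation}\label{atomic}
\sum_{i=1}^n x_i^{a_i}x_{i+1},\qquad a_i\geq 2 .
\end{equation}
Here either $x_{n+1}=1$ (a \emph{chain}), or $x_{n+1}=x_1$ and $n\geq2$ (a
\emph{loop}). A Fermat monomial is a chain with $n=1$.

Let $q=(q_i)$ be the weights of $W$ and $\hc=\sum(1-2q_i)$. Let $G_W$ be the
group of diagonal symmetries, and $J=\exp(2\pi\sqrt{-1}q)\in G_W$. An element
$\gamma\in G_W$ has phases $\Theta^\gamma_i\in[0,1)$ and fixes $N_\gamma$ of the
variables. The state space and its grading are
\[
\cH=\bigoplus_{\gamma\in G_W}\cH_\gamma,\qquad
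\cH_\gamma=\big(\mathrm{Jac}(W|_{\mathrm{Fix}\,\gamma})\,d\mathbf x_\gamma\big)^{G_W},
\qquad
\deg\cH_\gamma=\frac{N_\gamma}2+\sum_i(\Theta_i^\gamma-q_i).
\]
A sector $\cH_\gamma$ with $N_\gamma=0$ is \emph{narrow} and is spanned by
$1|\gamma\rangle$. The other sectors are \emph{broad}. We use two elementary
facts about this vector space, for atomic $W$
\cite[Lemma 1.7, Theorem 1.1]{Kr}.
\begin{itemize}
\item[(S1)] If $N_\gamma$ is odd, then $\cH_\gamma=0$. Otherwise $\cH_\gamma$ is
spanned by forms obtained by splitting the fixed variables into pairs
$(x_i,x_{i+1})$ and multiplying the factors $x_i^{a_i-1}dx_i\,dx_{i+1}$.
\item[(S2)] $\dim\cH=\prod_i(1-d_i)/d_i$, where the $d_i$ are the weights of the
polynomial with transposed exponent matrix.
\end{itemize}
Each factor in (S1) has weight one. Thus for every invertible $W$ the space
$\cH$ is even, and both Hodge gradings $\mu^\pm$ of \cite{HS} equal
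$\mu:=\deg-\hc/2$.

\subsection{Virasoro operators}
Let $\Lambda_{g,k}:\cH^{\otimes k}\to H^*(\Mbar_{g,k})$ be either CohFT of
$(W,G_W)$. It has a pairing $\eta=(\ ,\ )$ and a flat identity
$\one=1|J\rangle$. Choose a homogeneous basis $\{\alpha_a\}$ with
$\alpha_0=\one$, and put $\mathbf t(z)=\sum t^a_m\alpha_az^m$. The total
ancestor potential is
\[
\cA=\exp\sum_{g,k}\frac{\hbar^{2g-2}}{k!}\int_{\Mbar_{g,k}}
\Lambda_{g,k}\big(\mathbf t(\psi_1),\dots,\mathbf t(\psi_k)\big).
\]
Write $(x)_j=x(x+1)\cdots(x+j-1)$. For $k\geq-1$ the Virasoro operator
is\footnote{In \cite[Definition 0.4]{HS} the weight in the second order term is
printed with the index $a$. It must be read as the weight of the dual basis
vector, which is $\mu_b$, in order to have $[L_2,L_{-1}]=3L_1$.}
\begin{align}\label{Lk}
L_k={}&-\Big(\frac{3-\hc}2\Big)_{k+1}\frac{\partial}{\partial t^0_{k+1}}
+\sum_{a,m}\big(\mu_a+m+\tfrac12\big)_{k+1}t^a_m\frac{\partial}{\partial t^a_{m+k}}
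+\frac{\delta_{k,-1}}{2\hbar^2}\sum_{a,b}\eta_{ab}t_0^at_0^b\\
&+\frac{\hbar^2}2\sum_{a,b}\sum_{m=-k}^{-1}(-1)^m\big(\mu_b+m+\tfrac12\big)_{k+1}
\eta^{ab}\frac{\partial^2}{\partial t^a_{-m-1}\partial t^b_{m+k}}
-\frac{\delta_{k,0}}4\sum_a\big(\mu_a^2-\tfrac14\big).\nonumber
\end{align}

\subsection{Main results}
\begin{theorem}\label{main}
Let $W$ be an invertible polynomial. In both the FJRW theory and the PV theory
of $(W,G_W)$, we have $L_k\cA=0$ for all $k\geq-1$.
\end{theorem}

This contains \cite[Theorem 0.8]{HS}, whose FJRW part excludes chain variables
of weight $1/2$. We deduce it from a statement in genus zero. Let $\cH^{<1}$ be
the span of the sectors of degree less than one, and let $\star_\tau$ be the
quantum product at $\tau$.

\begin{theorem}\label{ss}
Let $W$ be an invertible polynomial. In both theories, $(\cH,\star_\tau)$ is
semisimple for some $\tau\in\cH^{<1}$.
\end{theorem}

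The idea is as follows. For most atomic $W$ there are narrow classes
$\theta_1,\dots,\theta_n$ that satisfy $n$ simple relations $f_i=0$. At
$\tau=\sum\tau_i\theta_i$, the grading forces these relations to become
$f_i=\lambda_i\tau_i$. One four-point correlator shows that $\lambda_n\neq0$,
and associativity passes this on to the other $\lambda_i$. The generic quantum
algebra is then the field $\C(\theta_1,\dots,\theta_n)$.

\subsubsection{Comparison with the earlier proof}
In \cite{HS}, semisimplicity comes from the mirror theorems of
\cite{HLSW,HPSV}. Those theorems require a choice of primitive form, a
reconstruction of all genus zero correlators on both sides, and computations of
nonconcave and broad correlators. Milanov's theorem \cite{Mi} is then used to
pass to the origin. None of this is needed here. Our inputs are (S1), (S2), the
axioms of Section~\ref{axioms}, Grothendieck--Riemann--Roch, and the general
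theorem of Givental and Teleman, which \cite{HS} also uses. FJRW theory with a
chain variable of weight $1/2$ seems to have been treated before only in special
cases \cite{FJR,LLSS}.

\subsubsection{Sources of the ideas}
The classes $\theta_i$ and their relations at the origin are due to Krawitz
\cite{Kr}; we reprove the part we need. The role of the maximal grading and of a
few four-point correlators is a lesson of \cite{HLSW}. Deducing semisimplicity
from regularity of the deformed quantum ring is the method of \cite{MPS,CKMPS}
for isotropic Grassmannians. Lemma~\ref{bracket} is a first order form of the
Poisson property of spectral covers \cite{HMT}. Polynomial shifts are used in
the same way for the $3$-spin class in \cite{PPZ}. A reduction related to
Lemma~\ref{graded} appears in \cite{BBP}, and the use of a seven-point
correlator for $D_4$ comes from \cite{FFJMR}. For direct proofs of
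semisimplicity in two variables by the quantum Euler class, see \cite{HS,FHS}.

\medskip\noindent{\bf Plan of the paper.}
Section~\ref{sec1} reduces Theorem~\ref{main} to Theorem~\ref{ss} for atomic
polynomials. Section~\ref{sec2} describes the grading and the narrow
correlators. Section~\ref{sec3} proves Theorem~\ref{ss} outside two families in
two variables, and Section~\ref{sec4} treats those families.

\section{Virasoro constraints from semisimplicity}\label{sec1}

\subsection{Properties of the CohFTs}\label{axioms}
Let $\cL_i$ be the universal spin bundles, pushed to the coarse universal curve,
and let $\pi$ be the projection of that curve. Both theories have the following
properties.
\begin{itemize}
\item[(A1)] \emph{Degree.} $\Lambda_{g,k}(\beta_1,\dots,\beta_k)$ has complex
degree $\hc(g-1)+\sum\deg\beta_s$.
\item[(A2)] \emph{Selection rule.} For $\beta_s\in\cH_{\gamma_s}$, the class
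$\Lambda_{0,k}(\beta_1,\dots,\beta_k)$ vanishes unless every number
$\deg\cL_i=(k-2)q_i-\sum_s\Theta_i^{\gamma_s}$ is an integer.
\item[(A3)] \emph{Concavity.} If the insertions are narrow and no $\cL_i$ has a
section on any fibre, then
$\Lambda_{0,k}=\pm c_{\rm top}(\bigoplus R^1\pi_*\cL_i)$, viewed on
$\Mbar_{0,k}$.
\item[(A4)] \emph{Index zero.} If the insertions are narrow and
$\bigoplus\pi_*\cL_i$, $\bigoplus R^1\pi_*\cL_i$ are vector bundles of equal
rank, then $\pm\Lambda_{0,k}$ is the degree of the Witten map
$s\mapsto(\overline{\partial_iW(s)})_i$ between their fibres.
\item[(A5)] \emph{Sums.} The CohFT of a sum in disjoint variables is the tensor
product of the CohFTs of the summands.
\end{itemize}
For FJRW theory see \cite[Theorems 4.1.8, 4.2.2]{FJR} and
\cite[Section 2.1]{Kr}. For PV theory see \cite[Section 5]{PV}. In PV theory,
(A1) holds by \cite[Corollary 5.6.5]{PV}, because our sectors are spanned by
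Chern characters of Koszul factorizations \cite{Gu}; this is recorded in
\cite[Proposition 2.9]{HPSV}. The signs depend on conventions and will not
matter. We write
$\cor{\beta_1,\dots,\beta_k}=\int\Lambda_{0,k}(\beta_1,\dots,\beta_k)$.

\subsection{The theorem of Givental and Teleman}
For $\tau\in\cH^{<1}$, define the shifted CohFT by pushing forward along the
maps $\mathrm{fg}$ that forget the last $m$ markings:
\[
\Lambda^\tau_{g,k}(\beta_1,\dots,\beta_k)=\sum_{m\geq0}\frac1{m!}\,
\mathrm{fg}_*\Lambda_{g,k+m}(\beta_1,\dots,\beta_k,\tau,\dots,\tau).
\]
By (A1), each insertion of $\tau$ lowers the degree by at least a fixed positive
amount. So the sum is finite and is \emph{polynomial} in $\tau$. The CohFT
$\Lambda^\tau$ has flat identity $\one$, product $\star_\tau$, and a total
ancestor potential $\cA^\tau$. It is homogeneous, with Euler vector
$(1-\deg)\tau$. Let $\cE$ be $\star_\tau$-multiplication by this vector. The
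ancestor Virasoro operator $L_k^\tau$ of \cite[Section 0.1]{GZ} is the Givental
quantization, with dilaton shift, of
\[
\big(\cE+(\mu+\tfrac32)z+z^2\partial_z\big)^{k+1}z^{-1},
\]
plus the constant
$-\frac14\sum_{i+j=k}\operatorname{tr}\big(\cE^i(\mu+\frac12)\cE^j(\mu-\frac12)\big)$.
Its coefficients are polynomials in the entries of $\cE$, and for $\cE=0$ it is
\eqref{Lk}. The following holds for any homogeneous CohFT with flat identity.

\begin{theorem}[{\cite{Gi,Te}; in this form \cite[Theorem 1(3)]{GZ}}]\label{GT}
If $\star_\tau$ is semisimple, then $L^\tau_k\cA^\tau=0$ for all $k\geq-1$.
\end{theorem}

\subsection{A proof of Theorem \ref{main}, assuming Theorem \ref{ss}}
An algebra is semisimple exactly when its trace form has nonzero discriminant.
So $\star_\tau$ is semisimple on a dense Zariski open subset of $\cH^{<1}$. Each
coefficient of $(\cA^\tau)^{-1}L_k^\tau\cA^\tau$ is a polynomial in $\tau$, and
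it vanishes on this subset by Theorem~\ref{GT}. Hence it vanishes at
$\tau=0$.\qed

\subsection{Reduction to atomic polynomials}
Let $W=W'+W''$ be a sum in disjoint variables, and let
$\tau=\tau'\otimes\one+\one\otimes\tau''$. Then $\star_\tau$ is the tensor
product of $\star_{\tau'}$ and $\star_{\tau''}$ (compare \cite{Ka}). Indeed,
consider the term of a structure constant with $k$ insertions of
$\tau'\otimes\one$ and $l$ insertions of $\one\otimes\tau''$. By (A5) and the
flat identity, its integrand is pulled back along the birational map
\begin{equation}\label{bir}
\Mbar_{0,3+k+l}\longrightarrow\Mbar_{0,3+k}\times\Mbar_{0,3+l},
\end{equation}
so the integral factors. It therefore suffices to prove Theorem~\ref{ss} for
atomic $W$. For $W=x^2$ we have $\cH=\C$. \emph{From now on $W$ is atomic and is
not $x^2$.}

\section{Gradings and narrow correlators}\label{sec2}

Let $E$ be the exponent matrix of \eqref{atomic}, so that
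$(Ev)_i=a_iv_i+v_{i+1}$. Indices are cyclic for a loop. For a chain, terms with
index $0$ or $n+1$ are zero. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$
and $e=\sum e_i=Eq$. Put
\[
m_j=Ee_j=e_{j-1}+a_je_j,\qquad h=Ee-2e,\qquad
\Theta(r)=E^{-1}(r+e)=E^{-1}r+q .
\]
Then $\Theta(h-r)=e-\Theta(r)$. We have $h_i=a_i-1$, except that $h_n=a_n-2$ for
a chain. Solving $Ev=e_k$ gives
\begin{equation}\label{inverse}
(E^{-1})_{k-1,k}\neq0\quad(2\leq k\leq n),\qquad
(E^{-1})_{jk}=0\quad\text{for a chain and }j>k.
\end{equation}
We say that $W$ has \emph{type $D$} if, up to renumbering, it is
$x_1^{a}x_2+x_2^2$ or $x_1^{a}x_2+x_2^2x_1$.

\subsection{The maximal grading}
Let $\Gamma=\Z^n/\langle m_i-m_j\rangle$, and let $w\in\Gamma$ be the class of
any $m_j$. The weight $\wt(r)=\sum_i(E^{-1}r)_i=\sum d_ir_i$ is defined on
$\Gamma$, and $\wt(w)=1$. The $d_i$ are positive and $d_{i-1}+a_id_i=1$. Hence
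$d_i<1/2$, except that $d_1=1/2$ for a chain with $a_1=2$.

Given a nonzero sector $\cH_\gamma$, form a vector $\Theta$ from $\Theta^\gamma$
by giving the phases $(0,1)$ to each pair $(x_i,x_{i+1})$ in (S1). Every
$a_i\Theta_i+\Theta_{i+1}$ is then a positive integer. So $\Theta=\Theta(r)$ for
some $r\in\Z^n_{\geq0}$, and $\wt(r)=\deg\cH_\gamma$. The class of $r$ in
$\Gamma$ is determined by $\gamma$ and determines it. We write
$\cH_r=\cH_\gamma$, and put $\cH_r=0$ for all other $r\in\Gamma$.

It follows that all degrees are nonnegative and that the degree zero part is
$\cH_0=\C\one$. Also $\cH_w=0$, because $\Theta(m_j)$ represents $J$. Together,
(A1) and (A2) say that a nonzero correlator $\cor{\beta_1,\dots,\beta_k}$ with
$\beta_s\in\cH_{r_s}$ satisfies $\sum r_s=h+(k-3)w$ in $\Gamma$. Thus the
pairing has degree $h$, and \emph{the quantum product is $\Gamma$-graded if a
coordinate on $\cH_r$ is given degree $w-r$.}

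\begin{lemma}\label{gap}
Suppose $W$ is not of type $D$. If $i\neq k$ and $\cH_{e_k-e_i}\neq0$, then $W$
is a chain with $a_1=2$, and $(k,i)=(1,2)$.
\end{lemma}
\begin{proof}
There are $r\geq0$ and $v\in\Z^n$ with $r+e_i=e_k+Ev$ and $\sum v_l=0$. Since
$i\neq k$, we have $v\neq0$. If $v_l<0$, then
\[
v_l+v_{l+1}\geq(a_l-1)|v_l|-\delta_{lk}\geq0 ,
\]
and in particular $v_{l+1}>0$. These pairs $\{l,l+1\}$ are disjoint. As
$\sum v_l=0$, all the inequalities are equalities and the remaining entries of
$v$ vanish. So $a_k=2$ and $v=e_{k+1}-e_k$. Since $W$ is not of type $D$, it is
not a loop in two variables. If the index $k-1$ existed, the entry of $e_k+Ev$
there would therefore be $-1$. Hence $W$ is a chain, $k=1$, and
$r+e_i=a_2e_2$.
\end{proof}

We will also use the following algebraic observation.

\begin{lemma}\label{graded}
Let $A$ be a commutative Frobenius algebra over $\C$, graded by a finite abelian
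group so that the pairing has degree zero. If $A_0$ is semisimple, so is $A$.
\end{lemma}
\begin{proof}
The nilradical is stable under the dual group, so it is graded. If $u\neq0$ is
homogeneous and nilpotent, choose $v$ of opposite degree with $(u,v)\neq0$. Then
$uv$ is a nonzero nilpotent element of $A_0$.
\end{proof}

\subsection{Narrow correlators}
Let $\cB=\{r\in\Z^n:0\leq r_i\leq a_i-1\}$. For $r\in\cB$, the vector
$\Theta(r)$ solves
\[
\Theta_i=(r_i+1-\Theta_{i+1})/a_i .
\]
Each map $u\mapsto(r_i+1-u)/a_i$ is a contraction that preserves $[0,1]$ and
$(0,1)$. Hence $\Theta(r)\in[0,1]^n$. Call $r$ \emph{narrow} if
$\Theta(r)\in(0,1)^n$, and let $\phi_r=1|\gamma\rangle$ be the generator of
$\cH_r$ in that case. All narrow sectors arise in this way, and $h-r$ is narrow
whenever $r$ is. The recursion also shows the following.
\begin{itemize}
\item For a chain, $r\in\cB$ is narrow if and only if $r_n\leq a_n-2$.
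\item For a loop, $r\in\cB$ is narrow unless the $r_i$ alternate between $0$ and
$a_i-1$ all the way around.
\end{itemize}
For insertions $\phi_{r_1},\dots,\phi_{r_k}$, the vector of degrees in (A2) is
\begin{equation}\label{degL}
(\deg\cL_i)_i=-e-E^{-1}\big(\textstyle\sum_s r_s-h\big).
\end{equation}
In particular, (A3) with $k=3$ gives $(\phi_r,\phi_{h-r})=\pm1$ and
\begin{equation}\label{product}
\phi_r\star_0\phi_{r'}=\pm\phi_{r+r'}\qquad\text{if $r$, $r'$, $r+r'$ are narrow.}
\end{equation}

\begin{lemma}\label{four}
Let $r_1,\dots,r_4$ be narrow vectors that satisfy the selection rule. Suppose
that each of the three splittings into two pairs contains a pair whose sum lies
in $\cB$.
\begin{enumerate}
\item On every fibre, $h^0(\cL_i)$ and $h^1(\cL_i)$ are the same as on a smooth
fibre.
\item If $\sum r_s=h+m_j$, then
\[
\pm\cor{\phi_{r_1},\phi_{r_2},\phi_{r_3},\phi_{r_4}}
=(E^{-1}r_4)_j-\sum_{s=1}^3\max\big(0,\Theta_j(r_s+r_4)-1\big).
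\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A nodal fibre has a component carrying a pair $r,r'$ with
$\sigma=\Theta_i(r+r')\in[0,1]$. If $0<\sigma<1$, then $\cL_i$ splits at the
node and has degree $-1$ on this component. If $\sigma\in\{0,1\}$, it is locally
free and has degree $-\sigma$ there. In each case its cohomology is that of a
single line bundle on the other component. It is therefore determined by the
Euler characteristic.

(2) By \eqref{degL}, $\cL_j$ has degree $-2$ and the other bundles have degree
$-1$. So (A3) applies, by (1). Put $u_s=\Theta_j(r_s)$ and
$d=u_4-q_j=(E^{-1}r_4)_j$. Then $\Theta_j(r_s+r_4)=u_s+d$, and this lies in
$[0,2]$ because complementary pairs give values with sum $2$. Let
$B(x)=x^2-x+\frac16$. By Grothendieck--Riemann--Roch (\cite{Ch}; see
\cite[Lemma 3.5]{Fr}), the correlator is, up to sign,
\[
\frac12\Big(B(q_j)-\sum_{s=1}^4B(u_s)+\sum_{s=1}^3B(\{u_s+d\})\Big),
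\]
where $\{x\}$ is the fractional part. On $[0,2]$ we have
$B(\{x\})=B(x)-2\max(0,x-1)$. Finally, $u_1+u_2+u_3=2+q_j-d$ gives
\[
B(q_j)-B(q_j+d)+\sum_{s=1}^3\big(B(u_s+d)-B(u_s)\big)
=-d(2q_j+d-1)+d(2q_j+d+1)=2d.\qedhere
\]
\end{proof}

\section{Semisimplicity via deformed relations}\label{sec3}

In this section $W$ is not of type $D$. Put
\[
p=\begin{cases}n-1&\text{for a chain with }a_n=2,\\ n&\text{otherwise,}\end{cases}
\qquad
i_0=\begin{cases}2&\text{for a chain with }a_1=2,\\ 1&\text{otherwise.}\end{cases}
\]
If $p=n-1$ or $i_0=2$, then $p\geq2$. The vectors $e_1,\dots,e_p$ are narrow,
and we put $\theta_i=\phi_{e_i}\in\cH^{<1}$. Let
$R=\cH\otimes\C[\tau_1,\dots,\tau_p]$, with the product at
$\tau=\sum\tau_i\theta_i$. For $f\in\C[y_1,\dots,y_p]$, define
$\bar f,\delta_kf\in\cH$ by expanding in $R$:
\[
f(\theta)=\bar f+\sum_k\tau_k\,\delta_kf+O(\tau^2).
\]
Each $\delta_k$ satisfies the Leibniz rule and lowers the $\Gamma$-degree by
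$w-e_k$. We call $f$ a \emph{relation} if $\bar f=0$.

\subsection{Relations at the origin}
Each monomial $y^{m_j}$ with $j\leq p$ is a relation, since $\cH_w=0$. Suppose
$W$ is a loop or $j<n$. Then the vectors $e_{j-1}+le_j$ with $0\leq l<a_j$ are
narrow, so \eqref{product} gives
\begin{equation}\label{Aj}
\overline{y^{m_j-e_j}}=\pm\phi_{m_j-e_j}\neq0 .
\end{equation}

\begin{lemma}\label{relations}
If $W$ is a loop or $i<p$, then
\[
f_i=y_{i+1}^{a_{i+1}}-c_i\,y^{m_i-e_i}
\]
is a relation for one of the values $c_i=\pm a_i$. If $W$ is a chain with $p=n$,
then $f_n=y^{m_n-e_n}$ is a relation.
\end{lemma}
\begin{proof}
Put $a=a_{i+1}$. Both monomials of $f_i$ have degree $w-e_i$, and this sector is
spanned by \eqref{Aj}. By \eqref{product} and the gluing axiom, the
proportionality constant is, up to sign, the degree zero class
\[
\Lambda_{0,4}\big(\theta_{i+1},\theta_{i+1},\phi_{(a-2)e_{i+1}},\phi_{h-m_i+e_i}\big).
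\]
If $a=2$, we omit the third insertion and use $\Lambda_{0,3}$. If $a\geq3$, then
Lemma~\ref{four}(1) applies to the pairs among the first three insertions. By
\eqref{degL}, $\cL_i$ has degree $0$, $\cL_{i+1}$ has degree $-2$, and the rest
have degree $-1$. The Witten map is $s\mapsto\bar s^{\,a_i}$, so (A4) gives
$c_i=\pm a_i$.

For a chain, $\Theta(m_n-e_n)$ has last entry $1$ and no other integer entry.
The corresponding sector is zero by (S1).
\end{proof}

We now have relations $f_i$ for $i\in I$, where $I=\{1,\dots,n\}$ if $p=n$, and
$I=\{1,\dots,p-1\}$ otherwise. They satisfy
\begin{equation}\label{yf}
y_if_i=y^{m_{i+1}}-c_iy^{m_i},\qquad
\text{except that }\ y_nf_n=y^{m_n}\ \text{ for a chain.}
\end{equation}
If $p=n$, then \emph{every $y^{m_j}$ is a linear combination of the $y_if_i$.}
Indeed, the system \eqref{yf} is triangular for a chain, and has determinant
$\pm(1-\prod c_i)\neq0$ for a loop.

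\subsection{Deformation of the relations}
The weight of $f_i$ is less than $1$, and that of each $\tau_k$ is at least
$1/2$. So $f_i(\theta)$ is linear in $\tau$, with coefficients
$\delta_kf_i\in\cH_{e_k-e_i}$. By Lemma~\ref{gap}, there are constants
$\lambda_i$ such that
\begin{equation}\label{lambda}
\delta_if_i=\lambda_i\one,\qquad
\delta_kf_i=0\ \text{ for }k\neq i,\ \text{ except possibly }\delta_1f_2\text{ when }i_0=2 .
\end{equation}
Two lemmas will control these constants.

\begin{lemma}\label{key}
Let $j,k\leq p$ and $j<n$. If $m_j-e_j+e_k\in\cB$, then
$\delta_ky^{m_j}=\pm(E^{-1})_{jk}\,\theta_k$. In particular,
$\delta_py^{m_{p-1}}\neq0$ if $p\geq2$.
\end{lemma}
\begin{proof}
The hypothesis excludes $k=j$. It also excludes $(k,j)=(1,2)$ when $a_1=2$. So
$\delta_ky^{m_j-e_j}=0$ by Lemma~\ref{gap}. Using \eqref{Aj}, we get
\[
\delta_ky^{m_j}
=\pm\partial_{\tau_k}\big(\theta_j\star_\tau\phi_{m_j-e_j}\big)\big|_{\tau=0}
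=\pm\cor{\theta_j,\phi_{m_j-e_j},\phi_{h-e_k},\theta_k}\,\theta_k .
\]
The three pairs containing the last insertion have sums in $\cB$, so
Lemma~\ref{four}(2) gives the formula. The hypothesis holds for
$(j,k)=(p-1,p)$; for a loop in two variables this uses $a_2\geq3$. The last
claim now follows from \eqref{inverse}.
\end{proof}

\begin{lemma}\label{bracket}
If $f$ and $g$ are relations, then
$\sum_k\overline{\partial_kg}\star_0\delta_kf=\sum_k\overline{\partial_kf}\star_0\delta_kg$.
\end{lemma}
\begin{proof}
The operators $\nabla_k=z\partial_{\tau_k}+\theta_k\star_\tau$ on $R[z]$
commute, by associativity and the symmetry of correlators. We have
\[
g(\nabla)=g(\theta)+z\Big(\sum_k(\partial_kg)(\theta)\,\partial_{\tau_k}+T_g\Big)+O(z^2),
\]
where $T_g$ is $\C[\tau]$-linear. Since $\bar f=\bar g=0$, the coefficient of
$z$ in $g(\nabla)f(\nabla)\one$ at $\tau=0$ is the left side. Now interchange
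$f$ and $g$.
\end{proof}

When $p=n-1$, we define constants $\kappa_k$ by
$\delta_ky^{m_p}=\kappa_k\theta_k$.

\begin{proposition}\label{nonzero}
We have $\lambda_i\neq0$ for all $i\in I$ with $i\geq i_0$. If $p=n-1$, then
also $\kappa_p\neq0$.
\end{proposition}
\begin{proof}
Let $i_0\leq i<\max I$. Apply Lemma~\ref{bracket} to $f_i$ and $f_{i+1}$. By
\eqref{lambda},
\[
\lambda_i\,\overline{\partial_if_{i+1}}=\lambda_{i+1}\,\overline{\partial_{i+1}f_i}.
\]
The exceptional term $\delta_1f_2$ does not contribute, because $f_3$ does not
involve $y_1$ in a chain. The class $\overline{y_{i+1}\partial_{i+1}f_i}$ is
$a_{i+1}$ or $a_{i+1}-1$ times $\overline{y_{i+1}^{a_{i+1}}}$, which is nonzero
by Lemma~\ref{relations} and \eqref{Aj}. Hence $\lambda_{i+1}\neq0$ implies
$\lambda_i\neq0$. Among the $\lambda_i$, it remains to treat the last one.

\emph{The case $p=n=1$.} Here $W=x^a$. The weight of $\theta_1^{a-2}$ is less
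than that of $\tau_1$, so $\theta_1^{a-2}=\pm\phi_{a-2}$ in $R$. By
Lemma~\ref{four}(2),
\begin{equation}\label{fermat}
\pm\lambda_1=\cor{\theta_1,\phi_{a-2},\phi_{a-2},\theta_1}=\pm1/a .
\end{equation}

\emph{The case $p=n\geq2$.} If $\lambda_n=0$, then $\delta_n$ kills every
$y_if_i$, and hence $y^{m_{n-1}}$. This contradicts Lemma~\ref{key}.

\emph{The case $p=n-1$.} By \eqref{yf}, \eqref{lambda} and Lemma~\ref{key},
\[
\kappa_p\theta_p=c_{p-1}\,\delta_py^{m_{p-1}}\neq0 .
\]
We may assume $p-1\geq i_0$. Then $m_p-e_p+e_1\in\cB$, so $\kappa_1=0$ by
Lemma~\ref{key} and \eqref{inverse}. Suppose $\lambda_{p-1}=0$. Then
$\delta_{p-1}f_i=\delta_pf_i=0$ for all $i<p$. Lemma~\ref{bracket} for $f_i$ and
$y^{m_p}=y_{p-1}y_p^{a_p}$ gives
\[
0=\sum_k\kappa_k\,\overline{y_k\partial_kf_i}
=\big(\kappa\cdot(m_{i+1}-m_i)\big)\,\overline{y_{i+1}^{a_{i+1}}}\qquad(1\leq i<p).
\]
So all the numbers $\kappa\cdot m_j=\kappa_{j-1}+a_j\kappa_j$, $j\leq p$, equal
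$\kappa\cdot m_1=a_1\kappa_1=0$. This forces $\kappa_p=0$, a contradiction.
\end{proof}

\subsection{A proof of Theorem \ref{ss} outside type $D$}
If $i_0=2$, we now set $\tau_1=0$ in $R$. Put $S=\C[\tau_{i_0},\dots,\tau_p]$,
with fraction field $K$, and $P=\C[y_{i_0},\dots,y_p]$. By \eqref{lambda},
\begin{equation}\label{deformed}
f_i(\theta)=\lambda_i\tau_i\qquad\text{in $R$, for all }i\in I.
\end{equation}
If $i_0=2$, the first of these equations says that
$\theta_1=\theta_2^{a_2}/c_1$, and we let $y_1$ stand for $y_2^{a_2}/c_1\in P$.

If a finite free $S$-algebra becomes a product of fields over $K$, its
discriminant is nonzero, and so its general fibre is semisimple. We use this in
both cases below.

\subsubsection{The case $p=n$}
Make $P$ an $S$-algebra by $\tau_i\mapsto f_i/\lambda_i$. By \eqref{deformed},
the assignment $y_i\mapsto\theta_i$ defines a homomorphism of $S$-algebras
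$P\to R$.

The $f_i$ have no common zero other than the origin. Indeed, at a common zero
every $y^{m_j}$ vanishes. So does every $y^{m_j-e_j}$, since it involves the
same variables. The binomials $f_i$ then give $y_{i+1}=0$, and for a chain
$y^{m_1}=0$ gives $y_1=0$. Therefore $P$ is a domain that is finite over $S$,
and $P\otimes_SK$ is a field. By the weighted B\'ezout theorem, its degree over
$K$ is
\[
\prod_{i=i_0}^n\frac{1-d_i}{d_i}=\dim\cH .
\]
The equality is (S2), together with $d_1=1/2$ when $i_0=2$. The map
$P\otimes_SK\to R\otimes_SK$ is injective because its source is a field, and so
it is bijective. Thus $R\otimes_SK$ is a field.

\subsubsection{The case $p=n-1$}
The last entries of $h$, of the $m_j$, and of $e_1,\dots,e_p$ are even. So the
parity of $r_n$ defines a $\Z/2$-grading $R=R^+\oplus R^-$ over $S$, for which
the pairing is even. By Lemma~\ref{graded}, it suffices to show that
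$R^+\otimes_SK$ is a product of fields.

The even sectors are those with $\Theta^\gamma_n=1/2$, which are exactly the
narrow ones. They are spanned by the $\phi_r$ with $r\in\cB$ and $r_n=0$. By
\eqref{product} and the graded Nakayama lemma, the $\theta_i$ generate $R^+$
over $S$. Equations \eqref{deformed} eliminate $\tau_{i_0},\dots,\tau_{p-1}$, so
$P[\tau_p]\to R^+$ is surjective. Every variable of $S$ has weight greater than
$1/2$, so $\theta^{m_p}=\sum_k\kappa_k\tau_k\theta_k$ holds exactly. Hence the
kernel contains a polynomial
\[
F=g(y)-\kappa_p\tau_py_p,\qquad g\in P,\quad\kappa_p\neq0 .
\]
A repeated factor of $F$ would be independent of $\tau_p$, and its square would
divide $y_p$. So $F$ is squarefree. The ring $P[\tau_p]/(F)$ is thus a reduced,
finitely generated $S$-algebra of the same Krull dimension as $S$. Over $K$ it
becomes a finite product of fields, and so does its quotient $R^+$.\qed

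\section{Polynomials of type $D$}\label{sec4}

Let $W=x_1^ax_2+x_2^2$ or $x_1^ax_2+x_2^2x_1$. In both cases $h=m_1-e_1$, so
$\hc=1-d_1$. Let $\omega=\pm\phi_h$ be normalized by $(\one,\omega)=1$. By
duality, the degrees of $\cH$ lie in $[0,\hc]$, and $\omega$ spans the top
degree. Inside a correlator, $\omega^k$ means $k$ insertions of $\omega$.

Let $\tau$ be any class of degree $d_1$. Then $(\cH,\star_\tau)$ is graded by
the degree modulo $\hc$, and the pairing has degree zero. The degree zero part
is spanned by $\one$ and $\omega$. Since $(\omega,\omega)=0$,
\[
\omega\star_\tau\omega=c(\tau)\one,\qquad
c(\tau)=\tfrac12\cor{\omega^3,\tau,\tau}.
\]
By Lemma~\ref{graded}, \emph{it suffices to find $\tau$ of degree $d_1$ with
$c(\tau)\neq0$}, that is, with a nonzero eigenvalue of $\omega\star_\tau$.

\subsection{Two concave correlators}
\begin{lemma}\label{numbers}
For $x_1^2x_2+x_2^2$ we have $\cor{\omega^5}\neq0$. For $x_1^2x_2+x_2^2x_1$ we
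have $\cor{\omega^7}\neq0$.
\end{lemma}
\begin{proof}
In the first case $\cL_1$ is a $4$-spin bundle with phases $3/4$, and $\cL_2$ is
a $2$-spin bundle of degree $-1$. In the second case $\cL_1\cong\cL_2$ is a
$3$-spin bundle with phases $2/3$. Spin bundles with narrow markings have no
sections in genus zero \cite{JKV}. By (A3), the two numbers agree up to sign
with the corresponding correlators of the top class $\omega$ for $x^4$ and for
$x_1^3+x_2^3$. We compute these at $\tau=\omega$.

For $x^4$ we have $\omega\star\omega=\frac12\cor{\omega^5}\one$, while
$\omega\star\theta_1=\pm\frac14\theta_1$ by \eqref{fermat}. Hence
$\cor{\omega^5}=1/8$.

For $x_1^3+x_2^3$, put $u=\theta_1\otimes\one$ and $u'=\one\otimes\theta_1$.
Properties (A1) and (A2) give
\[
\omega\star\omega=\tfrac1{24}\cor{\omega^7}\one,\qquad
\omega\star u=\pm\tfrac12\cor{\omega^3,u,u'}\,u .
\]
By \eqref{bir} and \eqref{fermat}, $\cor{\omega^3,u,u'}=\pm1/9$. Hence
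$\cor{\omega^7}=24/18^2=2/27$.
\end{proof}

\subsection{A proof of Theorem \ref{ss} in type $D$}
Suppose first that $a\geq3$. Then $e_1$ is narrow and $\hc>1/2$. Take
$\tau=\theta_1=\phi_{e_1}$. The grading gives
\[
\omega\star_\tau\theta_1=\pm\cor{\omega,\theta_1,\phi_{h-e_1},\theta_1}\,\theta_1 .
\]
Lemma~\ref{four}(2) applies, because $2e_1$ and $h$ lie in $\cB$. Since
$\Theta_1(h+e_1)=1+q_1$, the eigenvalue is, up to sign,
$(E^{-1})_{11}-q_1=-(E^{-1})_{12}\neq0$.

For the chain with $a=2$ we have $d_1=\hc$. Take $\tau=\omega$ and apply
Lemma~\ref{numbers}.

For the loop with $a=2$ we have $\cH=\C\one\oplus V\oplus\C\omega$, where $V$ is
the broad sector, of degree $d_1=1/3$. By (A1), a correlator with $i$ insertions
from $V$ and $j$ insertions of $\omega$ vanishes unless $2i+j=7$. Suppose that
$c$ vanishes on $V$. Then $\cor{\omega^3,u,u'}=0$ for all $u,u'\in V$. So at
$\tau=\omega$ we have
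\[
\omega\star u\in\C\one,\qquad \omega\star\omega=C\one+v,
\]
where $v\in V$ and $C=\frac1{24}\cor{\omega^7}\neq0$. Since $(\one,\one)=0$,
\[
0=(\omega\star u,\omega\star u')=(\omega\star\omega,u\star u')
=C(u,u')+\cor{v,u,u',\omega}.
\]
This says that $\omega\star_v$ acts on $V$ as $-C$. Thus $c(v)=C^2\neq0$, a
contradiction.

This completes the proof of Theorem~\ref{ss}, and hence of
Theorem~\ref{main}.\qed

\end{document}
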